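\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb F}\def\K{\mathbb K}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\bS{\mathbb S}
\def\rk{\operatorname{rk}}\def\Tr{\operatorname{Tr}}

\title{\bf Semifields of prime dimension: zero divisors, alternating forms and Generalized Twisted Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n$ be an odd prime and $q>2n^4$. We show that, over the algebraic closure, every non-trivial component of the variety of zero divisors of an $n$-dimensional semifield over $\F_q$ carries a non-degenerate alternating form. The rank of this form can be zero only for fields and Generalized Twisted Fields. We also characterize these two classes by geometric invariant theory and by the order of the autotopism group. Finally, we show that if the alternating structure is linear and diagonal, then the multiplication has the shape recently found by Nagy and Zhou.
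\end{abstract}

\noindent{\bf Keywords:} semifield, Generalized Twisted Field, determinantal hypersurface

\section{Introduction}

An $n$-dimensional semifield over $\F_q$ corresponds to an $(n-1)$-dimensional subspace of $PG(n^2-1,q)$ disjoint from the determinantal hypersurface. Lunardon, Marino, Polverino and Trombetti \cite{LMPT} recognized the Generalized Twisted Fields of Albert \cite{Albert} among these subspaces. Their criterion assumes that the subspace lies in the join of two conjugate $\mathcal D$-spaces, where it induces a linear set of pseudoregulus type.

For prime $n$ and large $q$, it was long believed that no such assumption is needed. Menichetti proved that every three-dimensional semifield is isotopic to a field or a Generalized Twisted Field \cite{Me77}. In \cite{Me96} he stated the same for every prime dimension and large $q$, which would confirm a conjecture of Kaplansky \cite{Ka}. Nagy and Zhou \cite{NZ} have now given counterexamples in every prime dimension $n\geq5$. The classification is therefore open again, and one wants to know what allows further examples to exist.

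In this paper we answer the last question for all odd primes $n$, in every characteristic, and with no assumption on the shape of the multiplication. To each non-trivial component of the variety of zero divisors we attach a trilinear form, the {\it residual form}, and an integer, the {\it defect}. We prove the following.
\begin{itemize}
\item The defect is the rank of an alternating form, and so it is even. The Pfaffian of this form makes the conjugate coordinates proportional in pairs (Theorems \ref{thm:alt} and \ref{thm:pf}).
\item A component of defect zero exists exactly for fields and Generalized Twisted Fields. These are also exactly the semifields whose tensor is not stable, and exactly those with a large autotopism group (Theorem \ref{thm:gtf}). Hence every counterexample to Menichetti's statement carries a non-zero alternating form.
\item If the residual form is itself alternating in the conjugate coordinates, up to scaling, then the multiplication consists of the same six monomials as in \cite{NZ} (Theorem \ref{thm:nz}).
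\end{itemize}

These results fall short of a complete classification. Theorem \ref{thm:alt} gives an alternating structure at a general point, whereas Theorem \ref{thm:nz} assumes a global one. We do not prove that the former implies the latter; see Remark \ref{rem:open}.

The factorization of the determinants in Section \ref{sec:prel} is due to Menichetti \cite{Me96}, and our coordinates are the split coordinates of \cite{NZ}. Lemma \ref{lem:fl} is a standard tool for spaces of matrices of bounded rank \cite{Fl,EH}. Characterizations of twisted fields by their autotopism groups go back to \cite{Li,CF}.

\section{Preliminary results}\label{sec:prel}

Throughout, $n$ is an odd prime, $q>2n^4$, and $\K$ is the algebraic closure of $\F_q$. By $\bS$ we denote a presemifield whose multiplication $\star$ is $\F_q$-bilinear on an $n$-dimensional space. All isotopisms are $\F_q$-linear. A {\it Generalized Twisted Field} has multiplication
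\begin{equation}\label{eq:gtf}
x\star y=xy-c\,x^{q^a}y^{q^b}
\end{equation}
on $\F_{q^n}$, where $c\neq0$ and $a,b,a-b\not\equiv0\pmod n$. If a presemifield has the form (\ref{eq:gtf}) but one of these conditions fails, it is isotopic to a field.

\subsection{Split coordinates}

Put $T(x,y,z)=z(x\star y)$, where $z$ is a linear functional. Extending scalars to $\K$, we regard $T$ as a trilinear form on $U\times V\times W$, where each factor has dimension $n$. We write $T_x$, $T_y$, $T_z$ for the bilinear forms obtained by fixing one argument. Each of them is non-degenerate when the fixed argument is a non-zero $\F_q$-rational vector.

\begin{prop}\label{prop:split}
There are coordinates $x_i,y_j,z_k$, indexed by $\Z_n$, such that
$$T=\sum t_{ijk}\,x_iy_jz_k,\qquad t_{i+1,j+1,k+1}=t_{ijk}^q,$$
and $\det T_x$, $\det T_y$, $\det T_z$ are non-zero multiples of $\prod x_i$, $\prod y_j$, $\prod z_k$. The rational vectors of $U$ are those with $x_0\in\F_{q^n}$ and $x_i=x_0^{q^i}$, and similarly in $V$ and $W$.
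\end{prop}
\begin{proof}
The form $\det T_x$ has degree $n$ in $n$ variables and no non-trivial rational zero. By the Chevalley--Warning theorem it has no rational factor of smaller positive degree.

An absolutely irreducible polynomial of degree $n$ over $\F_q$ has a rational zero when $q>2n^4$ \cite[Theorem 5.4]{CM}. Applying this to a dehomogenization, we see that $\det T_x$ is not absolutely irreducible. Since $n$ is prime, it is a product of $n$ conjugate linear forms. Their common kernel is rational, hence zero. We take these forms as coordinates and do the same in $V$ and $W$.
\end{proof}

Thus $\bS$ is isotopic to $\F_{q^n}$ with multiplication $\sum t_{ij0}x^{q^i}y^{q^j}$. The {\it support} of $T$ is the set of triples $(i,j,k)$ with $t_{ijk}\ne0$. It is invariant under the {\it shift} $(i,j,k)\mapsto(i+1,j+1,k+1)$.

For $I\subseteq\Z_n$ put $U_I=\{x\in U:x_i=0\text{ for all }i\in I\}$, and define $V_J$ and $W_K$ likewise.

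\subsection{Two lemmas on ranks}

\begin{lemma}\label{lem:rank}
If $x$ has exactly $m$ zero coordinates, then $\rk T_x\ge n-m$. Hence the restriction of $T_x$ to $V_J\times W_K$ has rank at least $n-m-|J|-|K|$. The same holds for $T_y$ and $T_z$.
\end{lemma}
\begin{proof}
The corank of $T_x$ is at most the order of vanishing of the determinant at $x$, which is $m$.
\end{proof}

\begin{lemma}\label{lem:fl}
Let $R$ be a trilinear form on $U'\times V'\times W'$ over $\K$, and let $x\in U'$ be such that $R_x$ has maximum rank. Suppose that $R(x,y,\cdot)=0$ and $R(x,\cdot,z)=0$. Then, for each $a\in U'$:
\begin{itemize}
\item[(i)] $R(a,y,z)=0$;
\item[(ii)] $R(a,b,z)=0$ whenever $R(x,b,\cdot)=-R(a,y,\cdot)$.
\end{itemize}
\end{lemma}
\begin{proof}
In suitable bases we have
$$R_x=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad R_a=\begin{pmatrix}A&B\\C&D\end{pmatrix},$$
acting on $V'$, where $1$ is an identity block. Since $\rk R_{x+ta}\le\rk R_x$ for all $t$, the Schur complement $tD-t^2C(1+tA)^{-1}B$ vanishes identically. So $D=0$ and $CB=0$.

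The first equality is (i). In (ii) we have $y=(0,y')$, $z=(0,z')$ and $b=(-By',b')$. Hence $R(a,b,z)=-z'CBy'+z'Db'=0$.
\end{proof}

We shall also use Lemma \ref{lem:fl} with the three arguments permuted.

\section{The variety of zero divisors}

Consider
$$\mathcal Z=\{(x,y)\in U\times V:\ T(x,y,\cdot)=0\}.$$
We call $U\times\{0\}$ and $\{0\}\times V$ its {\it trivial} components. For an irreducible component $Z$, let $I$ and $J$ be the sets of indices $i$ and $j$ such that $x_i$ and $y_j$ vanish identically on $Z$.

\begin{prop}\label{prop:comp}
The component $Z$ has dimension $n$ and projects onto dense subsets of $U_I$ and of $V_J$. For a general point $(x,y)$ of $Z$:
\begin{itemize}
\item the kernel of $T_x$ in $V$ has dimension $|I|$ and lies in $V_J$;
\item the kernel of $T_y$ in $U$ has dimension $|J|$ and lies in $U_I$.
\end{itemize}
If $Z$ is non-trivial, then $I$ and $J$ are non-empty proper subsets of $\Z_n$. For each $i$ there is a component with $I=\{i\}$.
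\end{prop}
\begin{proof}
Since $\mathcal Z$ is defined by $n$ equations, $\dim Z\ge n$. For a general point of $Z$, the zero coordinates of $x$ are exactly those indexed by $I$. By Lemma \ref{lem:rank}, the fibre of $Z$ over $x$ has dimension at most $|I|$. The image of $Z$ in $U_I$ has dimension at most $n-|I|$.

Both bounds must therefore be attained. So $Z$ is the closure of the bundle of kernels of $T_x$ over a dense open subset of $U_I$, and these kernels have dimension $|I|$. The same argument applies to $y$.

If $I=\emptyset$ then $Z=U\times\{0\}$, and if $I=\Z_n$ then $Z=\{0\}\times V$. The same holds for $J$, with the two trivial components interchanged. Finally, $T_x$ has corank one at a general point of $U_{\{i\}}$, and the corresponding bundle of kernels has dimension $n$.
\end{proof}

From now on $Z$ is non-trivial and $(x,y)$ is a general point of $Z$. Put
$$S_W=\{z\in W:\ T(x,V_J,z)=0\}.$$
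By Proposition \ref{prop:comp}, $T_x$ has rank $n-|I|-|J|$ on $V_J\times W$, so $\dim S_W=|I|+|J|$. By Lemma \ref{lem:fl}(i), applied on $U_I\times V_J\times W$, the space $S_W$ is contained in $\{z:T(U_I,y,z)=0\}$. The latter also has dimension $|I|+|J|$. Hence
\begin{equation}\label{eq:SW}
S_W=\{z\in W:\ T(U_I,y,z)=0\}.
\end{equation}
Let $K$ be the set, possibly empty, of indices $k$ such that $z_k$ vanishes on $S_W$. It does not depend on the general point chosen.

\begin{defin}
The {\it residual form} of $Z$ is the restriction $R$ of $T$ to $U_I\times V_J\times W_K$. The {\it defect} of $Z$ is
$$r=n-|I|-|J|-|K|.$$
\end{defin}

Both $R_x$ and $R_y$ have kernel $S_W$ in $W_K$, so both have rank $r$. Since $x$ and $y$ are general, $r$ is the maximum rank of the forms $R_{x'}$ with $x'\in U_I$, and also of the forms $R_{y'}$ with $y'\in V_J$.

Let $S_V$ be the kernel of $R_x$ in $V_J$, and let $S_U$ be the kernel of $R_y$ in $U_I$. Note that $x\in S_U$ and $y\in S_V$. The quotients
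$$\bar U=U_I/S_U,\qquad \bar V=V_J/S_V,\qquad \bar W=W_K/S_W$$
all have dimension $r$.

\begin{theorem}\label{thm:alt}
Let $z$ be a general element of $S_W$. Then $R_x$, $R_y$, $R_z$ induce perfect pairings on $\bar V\times\bar W$, $\bar U\times\bar W$, $\bar U\times\bar V$, respectively. Let $\theta:\bar U\to\bar V$ be the isomorphism defined by
$$R(x,\theta a,\cdot)=-R(a,y,\cdot).$$
Then $\Omega(a,a')=R(a,\theta a',z)$ is a non-degenerate alternating form on $\bar U$. In particular, $r$ is even and $0\le r\le n-3$.
\end{theorem}
\begin{proof}
The claims on $R_x$ and $R_y$ follow from (\ref{eq:SW}) and the definitions. Applying Lemma \ref{lem:fl}(i) at $x$ and at $y$ gives
$$R(U_I,S_V,z)=0,\qquad R(S_U,V_J,z)=0.$$
So $R_z$ induces a pairing on $\bar U\times\bar V$. The zero coordinates of $z$ are exactly those indexed by $K$. By Lemma \ref{lem:rank}, $\rk R_z\ge r$, and hence this pairing is perfect.

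It follows that $\Omega$ is non-degenerate. By Lemma \ref{lem:fl}(ii), $\Omega(a,a)=0$ for all $a$. Thus $r$ is even, in every characteristic. Since $n$ is odd and $|I|+|J|\ge2$, we get $r\le n-3$.
\end{proof}

The alternating form is visible in the split coordinates.

\begin{theorem}\label{thm:pf}
Each $x'\in S_U$ induces a pairing on $\bar V\times\bar W$, and under a fixed identification of $\bar V$ with $\bar W$ all these pairings are alternating. If $P$ denotes their Pfaffian, then $P^2$ divides the restriction of $\prod_{l\notin I}x_l$ to $S_U$. In particular, there are $r/2$ disjoint pairs $\{l,l'\}$ of indices outside $I$ such that $x_l$ and $x_{l'}$ are proportional on $S_U$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fl}(i) at $y$, we have $R(S_U,V_J,S_W)=0$. A general $x'\in S_U$ has $\rk R_{x'}=r$, because $x\in S_U$. By Lemma \ref{lem:fl}(i) at $x'$, the kernel of $R_{x'}$ in $V_J$ is contained in that of $R_z$, which is $S_V$. The two kernels have the same dimension, so they coincide. Hence $R(S_U,S_V,W_K)=0$, and each $x'\in S_U$ induces a pairing on $\bar V\times\bar W$.

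Define an isomorphism $\eta:\bar V\to\bar W$ by $R(\cdot,y,\eta b)=-R(\cdot,b,z)$. Lemma \ref{lem:fl}(ii) at $y$ gives $R(x',b,\eta b)=0$ for all $x'\in S_U$. So the pairings are alternating, and their determinant is $P^2$. Here $P$ has degree $r/2$ and $P(x)\neq0$.

Now choose a basis of $V$ consisting of a basis of $S_V$, then $r$ further vectors of $V_J$, then $|J|$ further vectors. Choose a basis of $W$ in the same way, using $S_W$ and $W_K$. Let $V$ index the columns and $W$ the rows.

Take $x'\in S_U$, and let $\xi\in U$ have $\xi_l=0$ for all $l\notin I$. In the matrix of $T_{x'}$:
\begin{itemize}
\item the $|I|+|J|$ rows of $S_W$ vanish outside the last $|J|$ columns;
\item the $|I|+|K|$ columns of $S_V$ vanish outside the last $|K|$ rows.
\end{itemize}
Consider a non-zero term of degree $|I|$ in $\xi$ in the expansion of $\det(T_{x'}+T_\xi)$. It must take all its $\xi$-entries from the block $S_W\times S_V$. It must also use the last $|J|$ columns in rows of $S_W$, and the last $|K|$ rows in columns of $S_V$. Its other $r$ entries come from the middle $r\times r$ block of $T_{x'}$.

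So the part of degree $|I|$ in $\xi$ is divisible by $P(x')^2$. By Proposition \ref{prop:split}, this part is a non-zero multiple of $\prod_{i\in I}\xi_i\prod_{l\notin I}x'_l$. This proves the divisibility. The last assertion follows by unique factorization, since no $x_l$ with $l\notin I$ vanishes at $x$.
\end{proof}

\begin{remark}
This section uses only that $n$ is odd and that the three determinants are products of independent linear forms. Without the parity assumption on $n$, the defect is still even.
\end{remark}

\section{Two characterizations}

\subsection{Generalized Twisted Fields}

Let $\zeta=e^{2\pi\sqrt{-1}/n}\in\C$.

\begin{lemma}\label{lem:circ}
Suppose that $(\alpha,\beta,\gamma)\in\C^3$ is non-zero and that $\alpha\zeta^i+\beta\zeta^j+\gamma\zeta^k=0$ on the support of $T$. Then $\bS$ is isotopic to a field or to a Generalized Twisted Field.
\end{lemma}
\begin{proof}
At most one of $\alpha,\beta,\gamma$ is zero. Suppose that $\gamma=0$. Then $i-j$ takes a constant value $d$ on the support. So, on rational vectors, $T=\Tr(x^{q^d}y\,L(z))$ for an $\F_q$-linear map $L$. This map is bijective, and hence $\bS$ is isotopic to a field. The cases $\alpha=0$ and $\beta=0$ are the same.

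Suppose now that $\alpha\beta\gamma\neq0$. If $(i,j,0)$ is in the support, then $u=\alpha\zeta^i$ lies on the two circles $|u|=|\alpha|$ and $|u+\gamma|=|\beta|$. These have different centres, so there are at most two values of $i$, and each determines $j$. Thus the multiplication has at most two monomials, and it is isotopic to one of the form (\ref{eq:gtf}).
\end{proof}

We call $T$ {\it stable} if the following does not exist: a choice of coordinates on $U,V,W$ and of integer weights for them, not all zero and with sum zero on each factor, such that every monomial of $T$ has non-negative weight. This is the Hilbert--Mumford condition for $SL(U)\times SL(V)\times SL(W)$.

\begin{theorem}\label{thm:gtf}
The following are equivalent.
\begin{itemize}
\item[(a)] $\bS$ is isotopic to a field or to a Generalized Twisted Field.
\item[(b)] Some non-trivial component of $\mathcal Z$ has defect $0$.
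\item[(c)] $T$ vanishes on $U'\times V'\times W'$ for some non-zero subspaces whose dimensions add up to $2n$.
\item[(d)] $T$ is not stable.
\item[(e)] $\bS$ has more than $27^{\,n-1}n^3(q-1)^2$ $\F_q$-linear autotopisms.
\end{itemize}
\end{theorem}
\begin{proof}
$(a)\Rightarrow(b)$. Take the component with $I=\{0\}$. For a field we have $T=\sum x_iy_iz_i$, so $|J|=n-1$ and $r=0$.

For the multiplication (\ref{eq:gtf}) we have
$$T=\sum_i z_i\,(x_iy_i-c^{q^i}x_{i+a}y_{i+b}),$$
and these coordinates are split. Let $m\in\{1,\dots,n-1\}$ satisfy $mb\equiv-a\pmod n$. For a general $x$ with $x_0=0$, the equations with indices $0,b,\dots,(m-1)b$ give $y_b=\dots=y_{mb}=0$. The equation with index $mb$ then holds automatically. The remaining equations express the other $y_j$ as non-zero multiples of $y_{(m+1)b}$. Hence $J=\{b,\dots,mb\}$.

The $m+1$ equations with indices $0,b,\dots,mb$ vanish on $U_I\times V_J$. So the corresponding basis vectors span $S_W$. Therefore $|K|=n-m-1$ and $r=0$.

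$(b)\Rightarrow(c)$. If $r=0$, then $R=0$. Take $U'=U_I$, $V'=V_J$ and $W'=W_K$.

$(c)\Rightarrow(d)$. Let $u,v,w$ be the codimensions of the three subspaces. Then $u+v+w=n$, and each of them is smaller than $n$. Choose coordinates on $U$ of which $u$ define $U'$. Give these the weight $n-u$ and the others the weight $-u$. Do the same on $V$ and $W$. Each monomial of $T$ contains at least one defining coordinate, so its weight is at least $n-u-v-w=0$.

$(d)\Rightarrow(a)$. Fix weights showing that $T$ is not stable. For a polynomial $f$, let $\nu(f)$ be the least weight of its monomials. The weights on $V$ and on $W$ have sum zero, so $\nu(\det T_x)\ge0$. In the split coordinates this says that $\sum_i\nu(x_i)\ge0$.

For any basis of the dual space $U^*$, the sum of the values of $\nu$ is at most the sum of the weights, which is $0$. Equality holds only if the basis is adapted to the filtration defined by $\nu$. So the $x_i$ are adapted to this filtration, and likewise the $y_j$ and the $z_k$.

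Put $a_i=\nu(x_i)$, $b_j=\nu(y_j)$ and $c_k=\nu(z_k)$. These are permutations of the original weights, and $a_i+b_j+c_k\ge0$ on the support. Summing over the $n$ shifts of a triple gives $0$. Hence, for every $(i,j,k)$ in the support,
$$a_{i+s}+b_{j+s}+c_{k+s}=0\qquad\text{for all }s.$$
Multiplying by $\zeta^{-s}$ and summing over $s$, we obtain the hypothesis of Lemma \ref{lem:circ} with
$$\alpha=\sum_s a_s\zeta^{-s},\qquad \beta=\sum_s b_s\zeta^{-s},\qquad \gamma=\sum_s c_s\zeta^{-s}.$$
Since $n$ is prime, a non-zero integer vector with sum zero has a non-zero such transform. So $(\alpha,\beta,\gamma)\neq0$, and (a) follows.

$(a)\Rightarrow(e)$. For (\ref{eq:gtf}), every pair $\lambda,\mu\in\F_{q^n}^*$ with $\lambda^{q^a-1}\mu^{q^b-1}=1$ defines an autotopism. There are at least $(q^n-1)(q-1)$ such pairs, and a field has more. Moreover,
$$\frac{q^n-1}{q-1}>(2n^4)^{n-1}>27^{\,n-1}n^3 .$$

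$(e)\Rightarrow(a)$. An autotopism permutes the linear factors of each determinant up to scalars. So each of its three components has the form $x\mapsto\lambda x^{q^s}$. Those with $s=0$ in all three components form a subgroup of index at most $n^3$. This subgroup consists of the triples $(\lambda,\mu,\kappa)$ such that $\lambda^{q^i}\mu^{q^j}\kappa^{q^k}=1$ on the support.

Suppose that (a) fails. By Lemma \ref{lem:circ} there are three triples $(i_h,j_h,k_h)$ in the support such that
$$\delta(X)=\det\big(X^{i_h},X^{j_h},X^{k_h}\big)_{h=1,2,3}\in\Z[X]$$
satisfies $\delta(\zeta)\neq0$. By Cramer's rule, $\lambda^{\delta(q)}=\mu^{\delta(q)}=1$.

Let $N$ be the absolute value of the resultant of $\delta$ and $1+X+\dots+X^{n-1}$. By Hadamard's inequality, $1\le N\le27^{(n-1)/2}$. Since $N$ lies in the ideal generated by these two polynomials, $\lambda^N$ is a power of the norm of $\lambda$, and so $\lambda^N\in\F_q^*$. The same holds for $\mu$. Hence each of $\lambda$ and $\mu$ takes at most $N(q-1)$ values, and together they determine $\kappa$. This contradicts (e).
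\end{proof}

\begin{cor}\label{cor:dich}
Either $\bS$ is isotopic to a field or a Generalized Twisted Field, or every non-trivial component of $\mathcal Z$ carries a non-degenerate alternating form of rank $r$, with $2\le r\le n-3$.
\end{cor}

For $n=3$ the second alternative is impossible, which recovers the theorem of \cite{Me77} for $q>162$. So parity is the reason why that theorem holds in dimension three, and dimension five is the first in which it can fail.

\subsection{The semifields of Nagy and Zhou}

Let $\sigma$ generate the Galois group of $\F_{q^n}$ over $\F_q$. The multiplications in \cite{NZ} have the form
\begin{equation}\label{eq:nz}
\begin{split}
x\star y={}&c_1x^{\sigma}y^{\sigma^2}+c_2x^{\sigma}y^{\sigma^{-1}}+c_3x^{\sigma^{-2}}y^{\sigma^{-1}}\\
&+c_4x^{\sigma^2}y^{\sigma}+c_5x^{\sigma^{-1}}y^{\sigma}+c_6x^{\sigma^{-1}}y^{\sigma^{-2}},
\end{split}
\end{equation}
where $c_1=c_2=c_3=1$ and $c_4=c_5=c_6=-\omega$, with $\omega\in\F_q$ a primitive cube root of unity.

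Index the coordinates by the powers of $\sigma$. The support then consists of the orderings of the triples $\{i,i+1,i+2\}$. Replace $y_j$ by $\omega^jy_j$ and $z_k$ by $\omega^{2k}z_k$, for $1\le j,k\le n-1$. A direct check shows that the restriction of $T$ to $x_0=y_0=z_0=0$ becomes an alternating trilinear form.

This property determines the shape of the multiplication. Note that the index $0$ can be chosen independently in each of the three factors. So the next theorem applies to any component with $|I|=|J|=|K|=1$ whose residual form is alternating in this sense.

\begin{theorem}\label{thm:nz}
Let $n\ge5$. Suppose that the restriction of $T$ to $x_0=y_0=z_0=0$ becomes alternating after the coordinates are multiplied by suitable non-zero constants. Then $\bS$ is isotopic to a presemifield of the form (\ref{eq:nz}), with $c_1,\dots,c_6\in\F_{q^n}^*$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:split}, the hypothesis holds with $0$ replaced by any $s\in\Z_n$. Every triple of indices avoids some $s$. Hence the support consists of all the orderings of the members of a shift-invariant family $\mathcal H$ of $3$-subsets of $\Z_n$.

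Let $\Gamma$ be the graph whose edges are the pairs contained in members of $\mathcal H$. It is a Cayley graph of $\Z_n$, and its connection set $D=-D$ has $|D|\ge4$.

For each $s$ there are non-zero constants $d_i^{(s)}$, $i\neq s$, such that
$$-t_{jik}/t_{ijk}=d_j^{(s)}/d_i^{(s)}\qquad\text{whenever } s\notin\{i,j,k\}\in\mathcal H.$$
Two members of $\mathcal H$ that share an edge avoid a common index, since $n\geq5$. Therefore $g(i,j)=-t_{jik}/t_{ijk}$ depends only on the oriented edge $(i,j)$.

Call a closed walk {\it balanced} if the product of $g$ along it is $1$. If all closed walks were balanced, we could write $g(i,j)=d_j/d_i$ on the whole of $\Gamma$. Then $T(x,(d_ix_i)_i,\cdot)=0$ for all $x$, contradicting $\det T_x\not\equiv0$. So some closed walk is not balanced.

On the other hand, consider a closed walk of length at most $(n-1)/2$. Choose for each of its edges a member of $\mathcal H$ containing it. These members involve at most $n-1$ indices, so they avoid some $s$. Hence the walk is balanced.

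Suppose that $|D|\ge6$, so that $n\ge7$. By the Cauchy--Davenport theorem, $\Gamma$ has diameter at most $m=\lceil(n-1)/6\rceil$. Using a breadth-first spanning tree, we see that the cycles of $\Gamma$ are generated by closed walks of length at most $2m+1$. For every prime $n\ge7$ we have $2m+1\le(n-1)/2$. So all closed walks are balanced, a contradiction.

Hence $|D|=4$. Each member of $\mathcal H$ then has two differences that are equal up to sign. So it is a progression $\{i,i+d,i+2d\}$, and $D=\{\pm d,\pm2d\}$.

If a second step $d'\ne\pm d$ occurred, we would have $d'=\pm2d$ and $4d=\pm d$, so that $n=5$. In that case $\mathcal H$ would contain all $3$-subsets. Then $\Gamma$ would be complete with every triangle balanced, again a contradiction.

Thus $\mathcal H$ consists of the shifts of $\{0,d,2d\}$. Taking $\sigma:x\mapsto x^{q^d}$, we obtain (\ref{eq:nz}).
\end{proof}

\begin{remark}\label{rem:open}
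By Corollary \ref{cor:dich} and Theorem \ref{thm:nz}, the following statement would show that every semifield of prime dimension over a large field is isotopic to a field, a Generalized Twisted Field or a presemifield of the form (\ref{eq:nz}): {\it if all defects are positive, then the component with $I=\{0\}$ has defect $n-3$, with $|J|=|K|=1$, and its residual form is alternating in the split coordinates up to scaling.} We have not proved this statement.
\end{remark}

\end{document}
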